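\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonexistence of a linear growth rate for the nonextensive ensemble entropy: Quadratic dissipative maps at the chaos threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the entropy $S_q(t)$ of an ensemble started in one of $W$ small windows and averaged over windows, for the logistic, periodic and other analytic quadratic maps at the Feigenbaum point. Numerical work has suggested that $K_q=\lim_{t\to\infty}\lim_{W\to\infty}\lim_{N\to\infty}S_q(t)/t$ is finite and nonzero for one index, reported as $0.2445$ or $0.36$ according to the average used. We prove that this happens for {\it no} value of $q$. What does exist is a unique index $q_+\in(1/3,2/5)$ at which the {\it upper} limit is finite and nonzero. It depends neither on the map nor on the average, and the lower limit vanishes there. At $q=0.2445$ the entropy grows at least like $t^{4/3}$. We also prove that the entropy of the symbolic trajectories of random initial points is of exact order $t$ for a unique universal index, which lies in $(0.6,0.7)$. The ensemble and trajectory formulations are therefore inequivalent.

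\medskip\noindent
{\it PACS Number(s): 05.45.-a, 05.20.-y, 05.70.Ce}
\end{abstract}

\maketitle

\section{Introduction}

At the accumulation point of period doublings, both the Lyapunov exponent and the Kolmogorov-Sinai (KS) entropy vanish. Many papers have tried to describe the remaining loss of information by the nonextensive entropy \cite{tsallis}
\begin{equation}
S_q=\frac{1-\sum_i p_i^q}{q-1},
\end{equation}
where the sum runs over the nonzero probabilities. Two lines of work form the background to this paper.

The first concerns the sensitivity $\xi_t(x)=|(f^t)'(x)|$ of a map $f$. Along the orbit of the critical value, its upper envelope grows like $t^{1/(1-q^*)}$, with $q^*\simeq0.2445$ for a quadratic maximum \cite{TPZ}. The same number follows from the multifractal spectrum of the attractor \cite{lyra}. Baldovin and Robledo \cite{BR} derived a Pesin-like identity with this index for special initial positions and subsequences of times.

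The second concerns ensembles. One divides the phase space into $W$ windows, places $N$ points in one of them, and follows the occupation probabilities $p_i(t)$. The proposed generalization of the KS entropy is
\begin{equation}\label{K}
K_q=\lim_{t\to\infty}\lim_{W\to\infty}\lim_{N\to\infty}\frac{S_q(t)}{t}.
\end{equation}
Latora et al.\ \cite{LBRT} averaged over the windows that spread fastest and found numerically a finite nonzero $K_q$ at $q=q^*$. Tirnakli, A\~na\~nos and Tsallis \cite{TAT} extended this finding to the $z$-logistic and $z$-periodic families. A\~na\~nos and Tsallis \cite{AT} averaged over the whole phase space and found linear growth at $q\simeq0.36$ instead. Grassberger \cite{G} questioned the reliability of such simulations and stressed that Eq.~(\ref{K}) is not an entropy of trajectories (see \cite{replies} for replies). Linear growth is still quoted on numerical grounds \cite{DT}. To our knowledge, the existence of the limit has been neither proved nor disproved.

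For symbolic trajectories, an indirect calculation gave $q\simeq0.25$ \cite{MFG}. For trajectories started on the attractor, however, the entropy grows like $t^{1-q}$ when $q<1$ \cite{G}. This leaves open the case of initial points spread over the phase space, which is the one comparable with Eq.~(\ref{K}).

The purpose of this work is to settle both questions for maps with a quadratic maximum. We use the picture of Grassberger and Scheunert \cite{GS}, in which an orbit approaches the attractor one level at a time. It turns $S_q(t)$ into a weighted count of binary partitions of $t$. For unweighted counts, Reznick and Protasov \cite{prot} showed that the upper and lower growth exponents can differ, and that regular growth is tied to zeros of a polynomial at roots of unity. Our main task is to exclude the corresponding zeros for a product of transfer operators.

\section{Analytical results}

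The $z=2$ maps of Ref.~\cite{TAT} are
\begin{equation}
x_{t+1}=1-a_cx_t^2,\qquad x_{t+1}=d_c\cos\left(\pi\left|x_t-\tfrac12\right|\right),
\end{equation}
with $a_c=1.401155\ldots$ and $d_c=0.865579\ldots$. More generally, let $f$ be an even real-analytic map of $[-b_0,b_0]$ into itself, with $f(0)=1$, $f''(0)<0$, $f'<0$ on $(0,b_0]$ and $f(b_0)=-b_0$. We assume that all its periodic orbits are hyperbolic and repelling, and that it is infinitely renormalizable by period doubling. Its renormalizations are $f_0=f$ and
\begin{equation}\label{ren}
f_{k+1}(x)=-\lambda_k^{-1}f_k(f_k(\lambda_kx)),\qquad \lambda_k=-f_k(1).
\end{equation}
The map $f_{k+1}$ acts on $|x|\le b_{k+1}=u_k/\lambda_k$, where $u_k$ is the positive fixed point of $f_k$. The logistic map is of this type, and so is the periodic map on $[0,1]$ after an affine change of variable. Their periodic orbits repel by Singer's theorem \cite{singer}. The periodic map is odd, so the negative half of its phase space mirrors the positive half.

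For each $W$ we average the entropy over a set of initial windows that does not depend on $t$. We require only that, for large $W$, this set contain all the windows inside some fixed interval $U$. The uniform average of \cite{AT} qualifies. So does the selection of \cite{TAT}, because all windows near the inner fixed point spread beyond the cutoff used there. From now on, $S_q(t)$ denotes the upper or the lower limit of this average as $W\to\infty$, taken after $N\to\infty$. Our results hold for both.

The letters $c,C$ denote positive constants independent of time and of the renormalization level. We write $X\asymp Y$ for $cY\le X\le CY$. The main result is the following.

\medskip\noindent
{\bf Theorem 1.} {\it There are numbers $q_+\in(1/3,2/5)$ and $\delta>0$, independent of $f$ and of the selection of windows, with these properties.

(a) $\limsup_{t\to\infty}S_q(t)/t$ is infinite for $q<q_+$, finite and positive for $q=q_+$, and zero for $q>q_+$.

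(b) For $1/3\le q\le2/5$ and large $T$,
\begin{equation}
\frac1T\sum_{t=1}^TS_q(t)\le C\,T^{-\delta}\max_{t\le T}S_q(t).
\end{equation}

(c) For $q\le1/4$, and in particular for $q=q^*$, one has $S_q(t)\ge c\,t^{4/3}$ for all large $t$.}

\medskip
By (a) and (b), $\liminf S_{q_+}(t)/t=0$. Hence {\it there is no real $q$ for which $S_q(t)\asymp t$, and $K_q$ is never finite and nonzero}.

For the trajectory formulation, draw $x$ from a bounded density that is bounded below on some interval $U$. Let $S_q^{\rm tr}(t)$ be the entropy of the sequence of signs of $x,f(x),\ldots,f^{t-1}(x)$.

\medskip\noindent
{\bf Theorem 2.} {\it There is a number $q_{\rm tr}\in(0.6,0.7)$, independent of $f$ and of the density, such that $S^{\rm tr}_q(t)\asymp t$ for $q=q_{\rm tr}$ and large $t$. The ratio $S_q^{\rm tr}(t)/t$ tends to infinity for $q<q_{\rm tr}$ and to zero for $q>q_{\rm tr}$.}

\medskip
For fixed probabilities, $S_q$ is nonnegative and nonincreasing in $q$. It therefore suffices to treat $1/4\le q\le3/4$.

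\subsection{The fixed point}

We use two published results. First, $f_k$ converges exponentially fast to the Feigenbaum fixed point $g$, uniformly on a complex neighborhood of its interval $[-b,b]$ \cite{univ}. Quantities belonging to $g$ carry no level index. Second, Lanford's theorem \cite{lanford} gives
\begin{equation}\label{lan}
g(x)=1-x^2\sum_{j\ge0}g_j\left(\frac{x^2-1}{2.5}\right)^j .
\end{equation}
The coefficients $g_0,g_1,\ldots$ are
\begin{gather*}
1.3995353,\ -0.3702034,\ -0.1051644,\ 0.0468922,\ -0.0065720,\\
-0.0009242,\ 0.0006020,\ -0.0000727,\ -0.0000392,\ 0.0000011,\ 0,\ 0,\ldots,
\end{gather*}
up to errors $\Delta g_j$ with $10|\Delta g_0|+\sum_{j\ge1}|\Delta g_j|<5\times10^{-5}$.

Substitution in Eq.~(\ref{lan}) gives Table I. On $[0,1.376]$ it also shows that $g''''$ lies within $0.5$ of $2.5+9.6x^2-5.9x^4+0.4x^6+0.3x^8-0.06x^{10}$, so that $g''''>0$. Thus $g'''$ is nonnegative and increasing, $g''$ is increasing, and $|g'|$ is concave. The tabulated values therefore control $g$ between the nodes.

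Let $h$ be the inverse of $g$ on $[0,b]$, and put $x_*=h(0)$ and $u'=h(-u)$. Then
\begin{gather}
0.3995<\lambda<0.4,\qquad 0.549<u<0.55,\qquad 0.832<x_*<0.833,\nonumber\\
1.058<u'<1.06,\qquad b<1.376.
\end{gather}
Put $A=|h'|^q$ and $\nu=h''/h'=-(g''/g'^2)\circ h$. Differentiation gives $A'=q\nu A$ and
\begin{gather}
A''=qA\left[(g'''/|g'|^3)\circ h+(2+q)\nu^2\right]>0,\label{conv}\\
(A\cdot R\circ h)''=A''\,R\circ h+(1+2q)\nu Ah'\,R'\circ h+Ah'^2\,R''\circ h\label{second}
\end{gather}
for any $C^2$ function $R$. Table II bounds the coefficients in these formulas. We also need the following consequences of Table I and of the identity $g'(1)=-1/\lambda$:
\begin{gather}
|h'(0)|>0.445,\qquad |h'|>0.378\ \text{ on }[-b,0],\nonumber\\
0.3995<|h'|<0.481\ \text{ and }\ |\nu|<1/2\ \text{ on }[-\lambda,\lambda^2].\label{extra}
\end{gather}

\subsection{From the entropy to binary partitions}

Fix $t$. The image of a window meets at most $\sup\xi_t+2$ windows, where the supremum is over the initial window. Hence $\sum_ip_i^q\le(\sup\xi_t+2)^{1-q}$. On all but a bounded number of windows $f^t$ is monotone. There $p_i\le1/\inf\xi_t$, and so $\sum_ip_i^q\ge(\inf\xi_t)^{1-q}$. The averages over windows are Riemann sums, which gives
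\begin{equation}\label{mom}
c\int_U\xi_t^{1-q}dx-C\le S_q(t)\le C\int_0^{b_0}\xi_t^{1-q}dx+C .
\end{equation}
By symmetry we have taken $U\subset[0,b_0]$.

Let $h_k$ be the inverse of $f_k$ on $[0,b_k]$, and let $H_k(x)=h_k(-x)$. A {\it letter} is either $0$, with duration $n=0$, or a pair $(n,\pm)$, with duration $n\ge1$. Define
\begin{equation}
\gamma_{k,0}(x)=\lambda_kx,\qquad \gamma_{k,(n,\pm)}(x)=H_k^{n-1}\big(h_k(\pm\lambda_kx)\big),\qquad 0\le x\le b_{k+1}.
\end{equation}
These are the inverse branches of the first entry of $|f_k|$ into $[0,u_k]$, and their images tile $[0,b_k)$. The motion after entry is described by the presentation functions \cite{feig}
\begin{equation}
\psi_{k,1}(x)=-\lambda_kx,\qquad \psi_{k,0}(x)=h_k(-\lambda_kx),\qquad |x|\le b_{k+1}.
\end{equation}

A {\it word} $\omega=(\alpha,e)$ of length $L$ consists of letters $\alpha_k$, with durations $n_k$, and bits $e_k$, for $0\le k<L$. We put
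\begin{gather}
\Gamma_\alpha=\gamma_{0,\alpha_0}\circ\cdots\circ\gamma_{L-1,\alpha_{L-1}},\qquad
\Psi_e=\psi_{0,e_0}\circ\cdots\circ\psi_{L-1,e_{L-1}},\nonumber\\
|\alpha|=\sum_kn_k2^k,\qquad |e|=\sum_ke_k2^k,\qquad |\omega|=|\alpha|+|e|,\\
v(\omega)=|\Gamma_\alpha'(0)|^q\,|\Psi_e'(0)|^{1-q}.\nonumber
\end{gather}
We call $n_k+e_k$ the $k$th {\it digit} of $\omega$. Summing over words of length $L$, we define
\begin{gather}
D_L(m)=\sum_{|\omega|=m}v(\omega),\qquad Y_L=\max_mD_L(m),\nonumber\\
Z_L=\sum_mD_L(m),\qquad Z_L^{\rm tr}=\sum_\alpha|\Gamma'_\alpha(0)|^q .
\end{gather}
A superscript $(k)$ means that $f$ is replaced by $f_k$.

There is $\theta<1$ such that $|(H_k^n)'|\le C\theta^n$ on $[0,b_k]$, for all $k$ and $n$. For large $k$ this follows from Table II and $f_k\to g$. For each remaining $k$, the increasing map $H_k$ has only attracting fixed points, so $b_k$ is the only one and attracts the whole interval. It follows that the ratios $\gamma''/\gamma'$ and $\psi''/\psi'$ are uniformly bounded. For large $k$ we also have $|\gamma'|,|\psi'|\le0.4$. Consequently $\Gamma_\alpha$ and $\Psi_e$ have uniformly bounded distortion. If $\omega$ has length $L$, then
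\begin{equation}\label{cat}
v(\omega\omega')\asymp v(\omega)\,v^{(L)}(\omega').
\end{equation}
At any level, a word of length one and duration $n$ has weight at most $C\theta^{qn}$, and at least a positive constant depending on $n$.

\medskip\noindent
{\bf Lemma 1.} {\it For $1\le t\le2^L$,
\begin{equation}\label{up}
\int_0^{b_0}\xi_t^{1-q}dx\le C\sum_{k\le L}\sum_{j\ge0}\theta^{qj}D_k(t-1-j2^k).
\end{equation}
For every sufficiently large $k_0$ there are $t_0$ and $c$ such that, for all $L$ and all $t\ge t_0$,}
\begin{equation}\label{low}
\int_U\xi_t^{1-q}dx\ge c\,D_L^{(k_0)}\big(\lfloor(t-t_0)/2^{k_0}\rfloor\big).
\end{equation}

\noindent{\it Proof.} Let $\omega$ have length $k$, let $0\le y\le b_k$, and put $\Lambda=\lambda_0\cdots\lambda_{k-1}$. By Eq.~(\ref{ren}), the point $\Gamma_\alpha(H_k^jy)$ reaches $\pm\Lambda y$ at time $|\alpha|+j2^k$. Furthermore, $f^{1+|e|}(\Lambda y)=\Psi_e(f_k(y))$. This follows by induction on $k$ from the identities $f^{2l}(\lambda_0x)=\psi_{0,1}(f_1^l(x))$ and $f^{2l-1}(\lambda_0x)=\psi_{0,0}(f_1^l(x))$, valid for $l\ge1$. For $t=1+|\omega|+j2^k$, a change of variable now gives
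\begin{equation}\label{piece}
\int_{\Gamma_\alpha H_k^j[0,b_k]}\xi_t^{1-q}dx=\int_0^{b_k}|(\Gamma_\alpha\circ H_k^j)'|^q\,|(\Psi_e\circ f_k)'|^{1-q}dy .
\end{equation}
This is at most $C\theta^{qj}v(\omega)$. For $j=0$ it is at least $c\,v(\omega)$.

Almost every $x$ has a sequence of letters, with entry times $t_k=\sum_{l<k}n_l2^l$. If $t>t_L$, then $x$ lies in an interval of Eq.~(\ref{piece}) with $k=L$ and $j=0$. Otherwise $t_k<t\le t_{k+1}$ for some $k<L$, and $x$ lies in such an interval with this $k$ and some $j<n_k$. This proves Eq.~(\ref{up}).

For large $k_0$, the interval $U$ contains the image of some $\Gamma_{\alpha^0}$ of length $k_0$. Take $t_0=1+|\alpha^0|$ in Eq.~(\ref{low}) and write $t-t_0=|e^0|+2^{k_0}m$. The words $(\alpha^0,e^0)\omega'$ with $|\omega'|=m$ have distinct letter sequences, since the letters and the total determine the bits. Their intervals thus have disjoint interiors. Adding Eq.~(\ref{piece}) over them proves Eq.~(\ref{low}). $\square$

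\medskip\noindent
{\bf Lemma 2.} {\it There are convex functions $\beta$, $\bar\beta$ and $\beta_{\rm tr}$ of $q$, independent of $f$, such that
\begin{equation}
Y_L\asymp2^{\beta L},\qquad Z_L\asymp2^{(1+\bar\beta)L},\qquad Z_L^{\rm tr}\asymp2^{\beta_{\rm tr}L}.
\end{equation}
Moreover, for some $\kappa>0$,}
\begin{equation}\label{tail}
D_L(m)\le CY_L\exp(-\kappa m/2^L).
\end{equation}

\noindent{\it Proof.} Choose $\kappa$ with $\theta^q\exp(\kappa/2)<1$, and let $X_L$ be the best constant in Eq.~(\ref{tail}) at length $L$. Taking the geometric mean with $D_L\le Y_L$ gives $D_L(m)\le X_L^{1/2}Y_L\exp(-\kappa m/2^{L+1})$. By Eq.~(\ref{cat}),
\[
D_{L+1}(m)\le C\sum_{j\ge0}\theta^{qj}D_L(m-j2^L),\qquad Y_{L+1}\ge cY_L .
\]
Hence $X_{L+1}\le CX_L^{1/2}$. Since $X_0=1$, Eq.~(\ref{tail}) follows, uniformly for $g$ and all the $f_k$.

Equation (\ref{cat}) also gives $D_{L+M}(m)\asymp\sum_jD_L(m-j2^L)D_M^{(L)}(j)$. Keeping one term for a lower bound and using Eq.~(\ref{tail}) for an upper bound, we find $Y_{L+M}\asymp Y_LY_M^{(L)}$. For $g$, then, $\ln Y_L$ is additive up to a bounded error, which implies $Y_L\asymp2^{\beta L}$. Each $\ln D_L(m)$ is convex in $q$ by H\"older's inequality, so $\beta$ is convex.

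It remains to pass from $g$ to $f$. Splitting words at level $k$ in the same way gives
\begin{equation}\label{mark}
\sum_{|\omega|=m}(1+n_k)v(\omega)\le CY_kY^{(k+1)}_{L-k-1}\sum_n(1+n)\theta^{qn}\le CY_L .
\end{equation}
Let $\varrho<1$ be a rate for $f_k\to g$. The branches at level $k$ differ from those of $g$ by $O(\varrho^k)$, and the logarithms of their slopes differ by $O((1+n)\varrho^k)$. Let $v$ and $\tilde v$ be the weights for $f_{k_0}$ and $g$, in either order. Since the branches contract,
\[
|\ln(v/\tilde v)|\le\Delta(\omega):=C\varrho^{k_0}\sum_k\varrho^k(1+n_k),
\]
and so $\tilde v\ge(1-\Delta)v$. Sum this over $|\omega|=m$, where $m$ maximizes $D_L$. By Eq.~(\ref{mark}), $\tilde Y_L\ge(1-C\varrho^{k_0})Y_L\ge Y_L/2$ for large $k_0$. The first $k_0$ levels of $f$ contribute only a bounded factor. The same argument, without the constraint $|\omega|=m$, applies to $Z_L$ and $Z_L^{\rm tr}$. $\square$

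\medskip
By Eq.~(\ref{tail}), $\bar\beta\le\beta$, and $D_L$ attains its maximum at some $m\le C2^L$. When $\bar\beta>0$, Eq.~(\ref{mom}) and the two lemmas therefore give, for large $T$,
\begin{equation}\label{growth}
\max_{t\le T}S_q(t)\asymp T^{\beta(q)},\qquad \frac1T\sum_{t\le T}S_q(t)\le CT^{\bar\beta(q)} .
\end{equation}
We also note from Eq.~(\ref{cat}) that each $n_k$ has bounded mean under the probabilities $v/Z_L$. The mean of $|\omega|$ is thus at most $C2^L$.

\subsection{Location of the indices}

By convexity, $A(y)+A(-y)$ lies between $2A(0)$ and $A(u)+A(-u)$ for $0\le y\le u$. Fix the durations and bits of a word for $g$, and sum its weight over the signs, starting at level $0$. Using Eq.~(\ref{extra}) and Table II, we find that $D_L(m)$ lies between the coefficients of $w^m$ in the two products $\prod_{k<L}P_\pm(w^{2^k})$, where
\begin{align}
P_-(w)&=0.3995\left(1+\frac{2\,(0.445)^q\,w}{1-0.378^q\,w}\right)\left(w+0.3995^{1-q}\right),\nonumber\\
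P_+(w)&=0.4\left(1+\frac{(0.625^q+0.391^q)\,w}{1-0.391^q\,w}\right)\left(w+0.481^{1-q}\right).\label{P}
\end{align}
The inequalities used are strict, so these bounds also hold for $f_{k_0}$ with $k_0$ large.

Prescribing $m$ modulo $2^L$ fixes the parity of each digit in terms of the lower digits. Hence, for $P=P_\pm$, the coefficients of the product in any residue class add up to a number between
\begin{equation}\label{par}
\left[\frac{P(1)-|P(-1)|}2\right]^L\quad\text{and}\quad\left[\frac{P(1)+|P(-1)|}2\right]^L .
\end{equation}

\noindent{\it Proof of Theorem 1(a).} On $[1/3,2/5]$ we have $P_-(1)>3$, so $\bar\beta>0$ there. At $q=1/3$ we have $P_-(1)>4.01$, so $\beta\ge\bar\beta>1$. At $q=2/5$ we have $P_+(1)<3.85$ and $|P_+(-1)|<0.02$, so $\beta<1$ by Eq.~(\ref{par}). The convex function $\beta$ therefore crosses $1$ at exactly one point $q_+\in(1/3,2/5)$. Equation (\ref{growth}) and monotonicity in $q$ give (a). $\square$

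\medskip\noindent
{\it Proof of Theorem 1(c).} At $q=1/4$ we have $P_-(1)>5.13$ and $|P_-(-1)|<0.02$. We can thus truncate $P_-$ at a degree $J$ so that its even and its odd coefficients each add up to more than $2^{4/3}$. Let $J2^L\le m<2J2^L$. Consider the words of length $L$ for $f_{k_0}$ with digits at most $J$ and $|\omega|\equiv m$ modulo $2^L$. Their total weight is at least $2^{4L/3}$. Each has $|\omega|<J2^L$, so one further digit, of size at most $2J$, brings its total to $m$. Hence $D_{L+1}^{(k_0)}(m)\ge c\,m^{4/3}$. Equations (\ref{mom}) and (\ref{low}) give (c). $\square$

\medskip\noindent
{\it Proof of Theorem 2.} Let $\pi_l$ be the probabilities of the sign sequences of length $t$. Each sequence occupies one of the intervals cut out by the points that reach $0$ before time $t$. For $\alpha$ of length $L$, the map $f^{|\alpha|+2^L}\circ\Gamma_\alpha$ is a multiple of $f_L$ and has no critical point in $(0,b_L)$. So for $t\le2^L$ the sequence is constant on $\Gamma_\alpha(0,b_L)$. Subadditivity of $x^q$ gives $\sum_l\pi_l^q\le CZ_L^{\rm tr}$.

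Conversely, the endpoints of $\Gamma_\alpha[0,h_L(0)]$ reach $0$ at times $|\alpha|$ and $|\alpha|+2^L$. For larger $t$, this interval is a union of the intervals above. By Eq.~(\ref{cat}) and Markov's inequality, the $\alpha$ that begin with $\alpha^0$ and satisfy $|\alpha|\le C2^L$ carry a fixed fraction of $Z_L^{\rm tr}$. Subadditivity now gives $\sum_l\pi_l^q\ge cZ_L^{\rm tr}$ for $t>(C+1)2^L$. Therefore $\sum_l\pi_l^q\asymp t^{\beta_{\rm tr}(q)}$.

The argument leading to Eq.~(\ref{P}) also gives
\[
0.3995^q\left(1+\frac{2\,(0.445)^q}{1-0.378^q}\right)\le2^{\beta_{\rm tr}}\le0.4^q\left(1+\frac{0.625^q+0.391^q}{1-0.391^q}\right).
\]
The left side exceeds $2.1$ at $q=0.6$, and the right side is below $1.9$ at $q=0.7$. Convexity of $\beta_{\rm tr}$ and monotonicity of the entropy complete the proof. $\square$

\subsection{Transfer operators}

By Eq.~(\ref{growth}), Theorem 1(b) will follow from $\beta\ge\bar\beta+\delta$. Both exponents are universal, so from here on $f=g$. We take $1/3\le q\le2/5$, and all constants are uniform in this range.

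For $|w|=1$ define
\begin{equation}
{\cal L}_w\phi=\sum_{\alpha}w^{n}|\gamma_\alpha'|^q\,\phi\circ\gamma_\alpha,\qquad
{\cal B}_w\phi=\sum_{e=0,1}w^e|\psi_e'|^{1-q}\,\phi\circ\psi_e ,
\end{equation}
where the first sum runs over single letters. The operator ${\cal L}_w$ acts on $C^2$ functions on $[0,b]$ with $\phi'(0)=0$, and ${\cal B}_w$ acts on $C^1$ functions on $[-\lambda,1]$. For the former we use the seminorm
\[
\|\phi\|=\max\Big\{\sup_{[0,x_*]}|\phi''|,\ \tfrac12\sup_{[0,b]}|\phi''|\Big\}.
\]
Put $r=A(-x_*)$ and $\Sigma(x)=A(\lambda x)+A(-\lambda x)$. The function $\Sigma$ is convex. Table II and Eq.~(\ref{extra}) give
\begin{equation}\label{sig}
0.677<r<0.732,\qquad \Sigma(0)-r\ge A(0)>0.723,\qquad \|\Sigma\|\le0.112 .
\end{equation}

\noindent
{\bf Lemma 3.} {\it Let $\|\phi\|=a$. There are a number $s$ and a function $E$, with $E(0)=E'(0)=0$, such that
\begin{gather}
\lambda^{-q}{\cal L}_w\phi=\phi(0)+ws\Sigma+E,\qquad \|E\|\le0.54a+0.018|s|,\label{dec}\\
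|(1-wr)s-\phi(0)|\le0.86a+0.016|s|.\label{val}
\end{gather}
If $\phi$ is real, $\phi(0)=1$ and $a\le0.12$, then $\lambda^{-q}{\cal L}_{-1}\phi\ge0.02$ on $[0,b]$.}

\medskip\noindent
{\it Proof.} On $[u,b]$ let ${\cal T}R(x)=A(-x)R(h(-x))$. Put $R=\sum_{n\ge0}w^n{\cal T}^n\phi$, so that $R=\phi+w{\cal T}R$, and put $s=R(x_*)$. With $y=\lambda x$,
\begin{equation}\label{LR}
\lambda^{-q}{\cal L}_w\phi(x)=\phi(y)+w\sum_\pm A(\pm y)R(h(\pm y)).
\end{equation}
This has the form (\ref{dec}), with $E(x)=\phi(y)-\phi(0)+w\sum_\pm A(\pm y)[R(h(\pm y))-s]$.

We first bound $R'$. The quantity $|\phi'|$ is at most $0.833a$, $1.289a$ and $1.921a$ up to the points $x_*$, $u'$ and $b$, respectively. Let $\sigma=\sup|R'|$, so that $|R|\le|s|+0.544\sigma$. On $[-b,-u]$ we have $|A'|\le0.043$ and $A|h'|\le0.286$. Thus $|({\cal T}R)'|\le0.043|s|+0.31\sigma$. Solving for $\sigma$ gives
\begin{equation}\label{TR}
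\sigma\le2.79a+0.063|s|,\qquad |({\cal T}R)'|\le0.865a+0.063|s| .
\end{equation}
Next let $\sigma_2=\sup|({\cal T}R)''|$. By Eq.~(\ref{second}) and the last row of Table II,
\[
\sigma_2\le0.132(|s|+0.544\sigma)+0.075\sigma+0.112(2a+\sigma_2),
\]
so $\sigma_2\le0.72a+0.16|s|$. Adding the derivatives of $\phi$, we obtain
\begin{align}
|R'|&\le1.70a+0.063|s|,& |R''|&\le1.72a+0.16|s| &&\text{on }[u,x_*],\nonumber\\
|R'|&\le2.16a+0.063|s|,& |R''|&\le2.72a+0.16|s| &&\text{on }[x_*,u'].\label{Rb}
\end{align}

Now apply Eq.~(\ref{second}) to $R-s$. In the first three rows of Table II, $|h-x_*|$ is at most $0.284$, $0.161$ and $0.228$. In these rows, the second derivative of $A\cdot(R\circ h-s)$ is therefore bounded by a combination of $\sup|R'|$ and $\sup|R''|$ with coefficients
\[
(1.247,\,0.335),\qquad(0.551,\,0.223),\qquad(0.268,\,0.153).
\]
The first two pairs go with the first line of Eq.~(\ref{Rb}), and the third pair with the second line. Add the terms for $+y$ and $-y$, add $|\phi''(y)|\le a$, and multiply by $\lambda^2<0.16$. The result is
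\begin{equation}\label{Eb}
|E''|\le0.54a+0.018|s|\ \text{ on }[0,x_*],\qquad |E''|\le0.76a+0.028|s|\ \text{ on }[0,b].
\end{equation}
This proves Eq.~(\ref{dec}).

To estimate $s$, let $\ell=h(-x_*)-x_*=\int_{-x_*}^0|h'|$. Then $0.378x_*\le\ell\le0.228+0.391\times0.284<0.34$, so $0.2<r\ell<0.25$. The equation $s=\phi(x_*)+wrR(x_*+\ell)$ can be written as
\begin{align*}
(1-wr)s-\phi(0)={}&\int_0^{x_*}(x_*-y+wr\ell)\,\phi''(y)\,dy\\
&+wr\int_{x_*}^{x_*+\ell}\big[(x_*+\ell-y)\phi''(y)+w({\cal T}R)'(y)\big]dy .
\end{align*}
By Eq.~(\ref{TR}), the second term has modulus at most $0.302a+0.016|s|$. The first has modulus at most $(x_*^2/2+r\ell x_*)a\le0.556a$. This proves Eq.~(\ref{val}). For $w=-1$ the first term is bounded by $[(x_*-r\ell)^2+(r\ell)^2]a/2\le0.221a$, so $0.86$ can then be replaced by $0.53$.

Finally, let $\phi$ be real, with $\phi(0)=1$ and $a\le0.12$, and put $G=\lambda^{-q}{\cal L}_{-1}\phi$. The improved estimate gives $0.53\le s\le1.064/(0.984+r)<0.65$. Hence
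\[
G(0)=1-2A(0)s\ge1-\frac{2.128\,(0.446)^q}{0.984+0.378^q}\ge0.047,
\]
the worst case being $q=1/3$. At the other endpoint, Eq.~(\ref{LR}) and $h(u)=u$ give $G(b)=[1-A(u)]R(u)$. Here $1-A(u)\ge0.145$, and $R(u)\ge0.46$ by Eq.~(\ref{Rb}). So $G(b)>0.06$. Since $s\Sigma$ is convex, Eq.~(\ref{Eb}) gives $G''\le0.11$. Therefore $G\ge0.047-0.11\,b^2/8>0.02$. $\square$

\medskip\noindent
{\bf Lemma 4.} {\it For each of the families ${\cal M}_w={\cal L}_w$ and ${\cal M}_w={\cal B}_w$, there is a class ${\cal C}$ of functions, containing $1$, such that every $\phi\in{\cal C}$ has the following properties.

(i) If $|\arg w|\le\pi/4$, then ${\cal M}_w\phi\in{\cal C}$ and $|{\cal M}_w\phi(0)|\ge c|\phi(0)|$.

(ii) There is a number $\vartheta$ of modulus one such that ${\rm Re}(\vartheta{\cal M}_{-1}{\cal M}_i\phi)\ge c|\phi(0)|$ everywhere.}

\medskip\noindent
{\it Proof for ${\cal L}_w$.} Let ${\cal C}$ consist of the functions with $\phi(0)\ne0$ and $\|\phi\|\le|\phi(0)|/8$. By Eq.~(\ref{val}), $s\ne0$, and $\zeta=\phi(0)/s$ satisfies
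\[
|\zeta-(1-wr)|\le0.108|\zeta|+0.016 .
\]
We have ${\cal L}_w\phi=\lambda^qs\,\Phi$, where $\Phi=\zeta+w\Sigma+E/s$.

If $|\arg w|\le\pi/4$, then $|1-wr|\le0.71$. This gives $|\zeta|\le0.814$ and $|\zeta-(1-wr)|\le0.104$. By Eqs.~(\ref{sig}) and (\ref{dec}),
\begin{gather*}
|\Phi(0)|\ge|1+0.723\exp(i\pi/4)|-0.104>1.49,\\
\|\Phi\|\le0.112+0.018+0.54\times0.814/8<0.185 .
\end{gather*}
Since $0.185<1.49/8$, (i) follows.

If $w=i$, then $|\zeta|\le1.41$ and $|\zeta-(1-ir)|\le0.169$. Hence ${\rm Re}\,\zeta\ge0.83$ and $|\arg\zeta|\le\arctan0.732+\arcsin0.141<\pi/4$. The term $i\Sigma$ is imaginary, so it drops out of $F={\rm Re}\,\Phi$. Thus $F(0)={\rm Re}\,\zeta$ and
\[
\|F\|/F(0)\le0.54\sqrt2/8+0.018/0.83<0.12 .
\]
The operator ${\cal L}_{-1}$ commutes with taking real parts, and $|s|F(0)\ge|\phi(0)|/\sqrt2$. The last statement of Lemma 3 gives (ii), with $\vartheta=|s|/s$.

\medskip\noindent
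{\it Proof for ${\cal B}_w$.} Let ${\cal C}$ consist of the functions without zeros that satisfy $|\phi'/\phi|\le0.2$. With $y=-\lambda x$,
\[
{\cal B}_w\phi(x)=\lambda^{1-q}w\,\phi(y)\,[1+\bar wQ(y)],\qquad Q(y)=|h'(y)|^{1-q}\phi(h(y))/\phi(y).
\]
Since $|h(y)-y|\le1.4$, we have $|\arg Q|\le0.28$. By Eq.~(\ref{extra}) and the Cauchy-Schwarz inequality, the logarithmic derivative of ${\cal B}_w\phi$ has modulus at most
\[
0.4\,\frac{0.2+0.43|Q|}{|1+\bar wQ|}\le0.19\,\frac{(1+|Q|^2)^{1/2}}{|1+\bar wQ|}.
\]
If $|\arg w|\le\pi/4$, then $|1+\bar wQ|^2\ge1+|Q|^2$, which gives (i). If $w=i$, then $|1+\bar wQ|^2\ge0.72(1+|Q|^2)$. So $\tilde\phi={\cal B}_i\phi$ satisfies $|\tilde\phi'/\tilde\phi|\le0.23$ and $|\tilde\phi(0)|\ge c|\phi(0)|$. The quotient $\tilde Q$ formed from $\tilde\phi$ obeys $|\tilde Q|\le0.481^{3/5}\exp(0.322)<0.9$. Hence $\tilde\phi(y)[1-\tilde Q(y)]/\tilde\phi(0)$ has modulus bounded below, and its argument has modulus at most $0.092+\arcsin0.9<1.22<\pi/2$. This gives (ii). $\square$

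\subsection{Gap between the maximum and the time average}

{\it Proof of Theorem 1(b).} Choose a word of length $L+1$ with probability $v(\omega)/Z_{L+1}$, and denote means by $\langle\cdot\rangle$. Let $\chi_k(m)=\exp(i\pi m/2^k)$. We claim that
\begin{equation}\label{four}
|\langle\chi_k(|\omega|)\rangle|\ge c_0>0\qquad(1\le k\le L),
\end{equation}
with $c_0$ independent of $k$, $L$ and $q$.

The letters are independent of the bits, so this mean is a product of two factors. Put $w_l=\chi_k(2^l)$, and let $\phi_j={\cal M}_{w_{j-1}}\cdots{\cal M}_{w_0}1$ and $\phi_j^+={\cal M}_1^j1$. The two factors are $\phi_{L+1}(0)/\phi^+_{L+1}(0)$, for ${\cal M}={\cal L}$ and for ${\cal M}={\cal B}$. Note that $|\arg w_l|\le\pi/4$ for $l\le k-2$, while $w_{k-1}=i$, $w_k=-1$ and $w_l=1$ for $l>k$.

Because the digits have bounded means, $|\phi_j(0)/\phi_j^+(0)-1|\le C2^{j-k}$. Fix $j_0\ge1$ with $C2^{-j_0}\le1/2$, and take $j=\max(0,k-j_0)$. Then $|\phi_j(0)|\ge\phi_j^+(0)/2$, and $\phi_j\in{\cal C}$ by Lemma 4(i). At most $j_0+1$ steps lead from $\phi_j$ to $\phi_{k+1}$. Lemma 4 therefore gives ${\rm Re}(\vartheta\phi_{k+1})\ge c\,\phi_j^+(0)$, while bounded distortion gives $\phi^+_{k+1}\le C\phi_j^+(0)$. Thus ${\rm Re}(\vartheta\phi_{k+1})\ge c\,\phi_{k+1}^+$ pointwise. The remaining operators ${\cal M}_1$ are positive and preserve this inequality. This proves Eq.~(\ref{four}).

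We now use a lacunary sum, as in the theory of Riesz products \cite{zyg}. By Eq.~(\ref{four}), there are numbers $\vartheta_k$ of modulus one such that
\[
V(m)=\sum_{k=1}^L{\rm Re}\,[\vartheta_k\chi_k(m)]
\]
satisfies $\langle V(|\omega|)\rangle\ge c_0L$. Since $V\le L$, the event $V(|\omega|)\ge c_0L/2$ has probability at least $c_0/2$. By Markov's inequality, there is a fixed integer $C_1$ such that $|\omega|$ lies in
\[
\Omega=\{m:\ 0\le m<C_12^{L+1},\ V(m)\ge c_0L/2\}
\]
with probability at least $c_0/4$.

On the other hand, $\Omega$ is small. Let $m$ be uniform modulo $2^{L+1}$. The $k$th term of $V$ depends only on the binary digits $0,\ldots,k$ of $m$, and it changes sign when digit $k$ is flipped. The terms are therefore martingale differences bounded by $1$. By Azuma's inequality \cite{azuma}, their sum reaches a level $x>0$ with probability at most $\exp(-x^2/2L)$. So $\Omega$ has at most $C_12^{L+1}\exp(-c_0^2L/8)$ elements. It follows that
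\[
Y_{L+1}\ge c\,Z_{L+1}\,2^{-L}\exp(c_0^2L/8).
\]
Hence $\beta\ge\bar\beta+\delta$, with $\delta=c_0^2/(8\ln2)$. Equation (\ref{growth}) gives (b). $\square$

\section{Conclusions}

The conjecture of Refs.~\cite{LBRT,TAT} has two parts: a single index gives a finite nonzero entropy rate, and this index equals the $q^*$ obtained from the sensitivity and from the multifractal spectrum. For quadratic maps, with the limits taken in the order of Eq.~(\ref{K}), both parts fail. The first becomes true when the limit in time is replaced by an upper limit. The resulting index $q_+$ is the same for the logistic and the periodic map, but it exceeds $1/3$. Selecting windows with a fixed cutoff does not change it, so the difference between the reported values $0.2445$ and $0.36$ does not survive the limits.

The value $0.36$ of Ref.~\cite{AT} lies within our bounds for $q_+$, but linear growth fails there as well. The peaks of $S_q(t)$ exceed its running mean by a power of $t$. Since $\beta$ is continuous, there is even an interval of indices just below $q_+$ on which $\bar\beta<1<\beta$. On that interval, $S_q(t)/t$ has lower limit zero and upper limit infinity. Our argument yields only a very small $\delta$, so the result does not conflict with curves that look straight over a few dozen iterations. The proofs rest on Eq.~(\ref{mom}), and for $0<q<1$ they apply equally to the averaged sensitivity $\langle(\xi_t^{1-q}-1)/(1-q)\rangle$ of Ref.~\cite{AT}.

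The trajectory entropy behaves more regularly, since at $q_{\rm tr}$ it stays between two multiples of $t$. Because $q_{\rm tr}>0.6$ and $q_+<0.4$, the ensemble formulation cannot stand in for the trajectory one at the chaos threshold.

We have treated only the inflexion $z=2$, because Lemmas 3 and 4 use the shape of the quadratic fixed point. One question remains open: does Eq.~(\ref{four}) hold for every $z>1$, or is there an exceptional inflexion for which the ensemble entropy grows linearly?

\begin{table}[h]
\caption{Values obtained from Eq.~(\ref{lan}). The errors in $g$, $g'$, $g''$ and $g'''$, including rounding, are below $10^{-4}$, $3\times10^{-4}$, $2\times10^{-3}$ and $10^{-2}$.}
\begin{tabular}{||c|r|r|r|r||}\hline
$x$ & $g$ & $g'$ & $g''$ & $g'''$\\ \hline
0.549 & $0.5498$ & $-1.6004$ & $-2.609$ & 1.85\\
0.672 & $0.3338$ & $-1.9057$ & $-2.342$ & 2.51\\
0.750 & $0.1783$ & $-2.0802$ & $-2.129$ & 2.97\\
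0.832 & $0.0008$ & $-2.2442$ & $-1.864$ & 3.49\\
0.833 & $-0.0014$ & $-2.2461$ & $-1.861$ & 3.49\\
1.058 & $-0.5465$ & $-2.5636$ & $-0.904$ & 5.02\\
1.060 & $-0.5517$ & $-2.5654$ & $-0.894$ & 5.03\\
1.220 & $-0.9700$ & $-2.6395$ & $-0.004$ & 6.07\\
1.376 & $-1.3778$ & $-2.5627$ & $1.011$ & 6.91\\ \hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Upper bounds deduced from Table I by monotonicity between the nodes. The last three columns hold for $1/3\le q\le2/5$. The first two of them are largest at $q=2/5$, and the third at $q=1/3$.}
\begin{tabular}{||c|c|c|c|c|c|c|c||}\hline
$y$ in & $h(y)$ in & $|h'|$ & $|\nu|$ & $g'''/|g'|^3$ & $A''$ & $(1+2q)A|\nu h'|$ & $Ah'^2$\\ \hline
$[0,u]$ & $[0.549,0.833]$ & 0.625 & 1.02 & 0.62 & 1.04 & 0.951 & 0.335\\
$[0,\lambda x_*]$ & $[0.672,0.833]$ & 0.525 & 0.65 & 0.51 & 0.472 & 0.475 & 0.223\\
$[-u,0]$ & $[0.832,1.060]$ & 0.446 & 0.371 & 0.45 & 0.227 & 0.216 & 0.153\\
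$[-b,-u]$ & $[1.058,1.376]$ & 0.391 & 0.155 & 0.42 & 0.132 & 0.075 & 0.112\\ \hline
\end{tabular}
\end{table}

\end{document}
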